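# Anisotropic p-Laplacian evolution of very fast diffusion type: extinction and self-similarity of the second kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_t=\sum_i(|u_{x_i}|^{p_i-2}u_{x_i})_{x_i}$ below the critical exponent, where mass is lost and solutions vanish in finite time. Let $2N/(N+2)<p<2N/(N+1)$. When all $p_i=p$, we prove that every nonnegative solution with bounded, compactly supported data converges at extinction, uniformly in relative error, to a self-similar solution with an anomalous exponent. For arbitrary exponents $p_i$ near $p$, we construct anisotropic self-similar solutions of the second kind and prove that they are locally unique and asymptotically stable. The main new tools are an Aleksandrov principle valid in all directions, although the equation has no rotation invariance, and a linearization method that needs no upper bound on the singular diffusion coefficients.

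## 1. Introduction

This paper describes how nonnegative solutions of

$$u_t=L_{\mathbf p}u:=\sum_{i=1}^N\big(|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}\qquad\text{in }\mathbb R^N\times(0,\infty),\quad N\ge2,\tag{1.1}$$

disappear. Let $\bar p$ be the harmonic mean of the exponents $p_i\in(1,2)$, and let $p_c=2N/(N+1)$. For $\bar p>p_c$, Feo, Vázquez and Volzone [13] constructed self-similar fundamental solutions. In the orthotropic case $p_i=p$ they also proved that these attract all solutions of finite mass. Their theory rests on conservation of mass, which fixes the similarity exponents.

For $\bar p<p_c$ this mechanism is lost. The candidates for the behaviour near an extinction time $T$ are the solutions

$$U(x,t)=(T-t)^{\alpha}F\big((T-t)^{\beta_1}x_1,\dots,(T-t)^{\beta_N}x_N\big),\qquad p_i\beta_i=\alpha(2-p_i)-1.\tag{1.2}$$

Scaling does not determine $\alpha$, which has to be found together with $F$. This is self-similarity of the second kind.

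**The setting.** We fix $p$ with

$$p_s:=\frac{2N}{N+2}<p<p_c.\tag{H}$$

For $N=2$ this is the whole very fast range $1<p<4/3$. We put

$$b=\frac p{2-p},\qquad \gamma=\frac{N-p}{p-1},\qquad \nu=\gamma-N=(2-p)\gamma-p,$$

so that $b<N<\gamma$. We write $L_p$ for the orthotropic operator, $p'=p/(p-1)$, and $|x|_*=(\sum|x_i|^{p'})^{1/p'}$. The words *radial* and *sphere* refer to this norm. Proposition 2.1 provides a radial solution (1.2) of the orthotropic equation, with exponents $\alpha,\beta>0$ and profile $F\asymp(1+|y|)^{-\gamma}$.

**Theorem 1.1 (Orthotropic case).** *Let $p_i=p$ satisfy (H). Let $u_0\ge0$ be bounded, compactly supported and nontrivial. Then $u$ vanishes at a finite time $T$, and there is $\lambda\in\mathbb R$ such that*

$$\lim_{t\uparrow T}\ \sup_{x\in\mathbb R^N}\left|\frac{u(x,t)}{e^{-b\lambda}(T-t)^\alpha F\big(e^{-\lambda}(T-t)^\beta|x|_*\big)}-1\right|=0 .$$

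For different exponents we use the class

$$\mathcal K=\{f:\ 0\le f\le AB_{\mathbf p},\ \|f-F\|_2\le\varepsilon_1\}.$$

Here $B_{\mathbf p}$ is the explicit barrier (8.1), which decays more slowly than $F$.

**Theorem 1.2 (Anisotropic case).** *Assume (H). There are $A,\varepsilon_1>0$ and a neighbourhood $\mathcal V$ of $(p,\dots,p)$ such that the following holds for $\mathbf p\in\mathcal V$.*

*(i) Equation (1.1) has a solution (1.2) with an exponent $\alpha_{\mathbf p}$ and a nontrivial, nonnegative, Lipschitz, integrable profile $F_{\mathbf p}$. The profile is even in each $y_i$ and nonincreasing in $|y_i|$. Moreover $(\alpha_{\mathbf p},F_{\mathbf p})\to(\alpha,F)$ in $\mathbb R\times L^2$ as $\mathbf p\to(p,\dots,p)$.*

*(ii) Every solution with $u_0\in\mathcal K$ vanishes at a finite time $T$. There are $k,\theta>0$ such that*

$$(T-t)^{-\alpha_{\mathbf p}}u\big((T-t)^{-\beta_i}y_i,\,t\big)=kF_{\mathbf p}\big(k^{(2-p_i)/p_i}y_i\big)+O\big((T-t)^\theta\big)\quad\text{in }L^1\cap L^\infty.\tag{1.3}$$

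*In particular, $\alpha_{\mathbf p}$ is the only exponent that admits a profile in $\mathcal K$, and that profile is unique up to scaling.*

*(iii) For every $u_0$ as in Theorem 1.1, (1.3) holds for all $\mathbf p$ in a neighbourhood of $(p,\dots,p)$ depending on $u_0$.*

**Outline of the paper by sections.** Section 2 constructs the orthotropic profile, and Section 3 lists the standard facts we use. Section 4 proves the Aleksandrov principle, with monotone regression along arcs in the role of rotations. Section 5 shows that solutions spread and bounds their tails from below. Section 6 develops an intersection comparison for non-radial solutions, which gives Theorem 1.1 in Section 7. Section 8 contains the anisotropic barrier and estimates, and Section 9 proves Theorem 1.2. Section 10 lists what remains open.

**Some related works.** For the fast diffusion equation $u_t=\Delta u^m$, anomalous profiles were found by King [18] and by Peletier and Zhang [20]; see also [16] and the book [22]. Convergence to them was proved by Galaktionov and Peletier [15] for radial data, and by del Pino and Sáez [11] for non-radial data at the conformally invariant exponent.

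The radial profiles of the $p$-Laplacian are studied in [5, 17]. They solve the same ODE as our $F$, so the existence of $F$ is not new. The works [9, 13, 14, 23] on anisotropic self-similarity concern ranges where mass is conserved. We know of no earlier result on extinction profiles for the Cauchy problem for (1.1).

## 2. Self-similar solutions

Equation (1.1) has the two-parameter scaling group

$$\mathcal S_{\kappa,\sigma}f(x)=e^\kappa f\big(e^{(\kappa(2-p_i)-\sigma)/p_i}x_i\big).\tag{2.1}$$

If $u(t)$ is a solution, so is $\mathcal S_{\kappa,\sigma}u(e^{-\sigma}t)$.

Put $r=|x|_*$ and $s=\log r$. The orthotropic flux of a radial function $\varphi$ is $|\varphi'|^{p-2}\varphi'\,x/r$. If $\varphi>0>\varphi'$ and $P=-r\varphi'/\varphi$, then

$$L_p\varphi=r^{1-N}\big(r^{N-1}|\varphi'|^{p-2}\varphi'\big)'=-(p-1)r^{-p}\varphi^{p-1}P^{p-2}\big(P_s+P(\gamma-P)\big).\tag{2.2}$$

We prove the next statement because we need the monotonicity of $P$.

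**Proposition 2.1.** *There are $\alpha,\beta>0$ with $\alpha(2-p)-p\beta=1$ and $\alpha>\gamma\beta$, and a positive radial solution of*

$$L_pF+\alpha F+\beta rF'=0,\qquad F(0)=1,\tag{2.3}$$

*for which $P=-rF'/F$ increases strictly from $0$ to $\gamma$. The limits of $r^{-p'}P$ at $0$ and of $r^\gamma F$ at $\infty$ are finite and positive.*

*Proof.* First take $(\alpha,\beta)=(1,\theta)$ with $0\le\theta\le1/\gamma$. Near $0$ the integrated equation

$$|F'|^{p-1}=\theta rF+(1-N\theta)r^{1-N}\int_0^r\xi^{N-1}F\,d\xi$$

is solved by contraction, continuously in $\theta$, and $|F'|^{p-1}\sim r/N$. With $X=r^pF^{2-p}$ and $Y=XP^{1-p}$ we obtain the autonomous system

$$\frac{X_s}X=(2-p)(b-P),\qquad D:=\frac{P_s}P=P-\gamma+\frac{Y(1-\theta P)}{p-1}.$$

Since $D\to p'$ as $r\to0$, we may follow the orbit as long as $D>0$ and $P<\gamma$. There are three possibilities.

(A) $P$ reaches $\gamma$ at a finite $s$. Then $\theta<1/\gamma$, because the line $P=\gamma$ is invariant for $\theta=1/\gamma$. The crossing is transversal, so (A) is open in $\theta$.

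(B) Either $D$ vanishes at a finite $s$ with $P<\gamma$, or $P$ increases to a limit below $\gamma$. In the first case $D_s=(2-p)(b-P)(\gamma-P)\neq0$ there, since the orbit is not at the rest point. In the second case the system forces convergence to the rest point with $P=b$. Its Jacobian has positive determinant, and a monotone approach excludes both a source and purely imaginary eigenvalues. So it is a sink. Hence (B) is open.

(C) $P$ increases to $\gamma$ as $s\to\infty$. Then $X$ and $Y$ decay exponentially. Since $(\log(r^{N-1}|F'|^{p-1}))_s=Y(1-\theta P)$, the function $r^\gamma F$ has a finite positive limit.

For $\theta=1/\gamma$, the inequality $D>0$ means $Y>\gamma(p-1)$. This excludes (C), so (B) holds.

For $\theta=0$, consider the Pohozaev function

$$H=r^{N-1}F|F'|^{p-1}\Big(\frac Y2-\frac{\gamma-P}{p'}\Big).$$

It satisfies $H(0)=0$ and $H'=(\frac N2-\frac{N-p}p)r^{N-1}F^2>0$, by (H). Thus $D>(2/p-1)(\gamma-P)$, which excludes (B). Case (C) would give $H\to0$. So (A) holds.

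By connectedness, (C) holds for some $\theta\in(0,1/\gamma)$. Set $\alpha=1/(2-p-p\theta)>0$ and $\beta=\theta\alpha$, and replace $F(r)$ by $F(\alpha^{1/p}r)$. ∎

We shall use the functions

$$g=\alpha-\beta P,\qquad \zeta=\frac{b-P}{g},\qquad m=P_s+P(\gamma-P)=\frac{r^pF^{2-p}P^{2-p}g}{p-1}.$$

The function $g$ lies between positive constants. The function $\zeta$ is continuous and strictly decreasing on $[0,\infty]$, and is Lipschitz in both $r$ and $s$. As $r\to0$ we have $m/P\to N/(p-1)$. As $r\to\infty$, $r^\nu m$ has a finite positive limit.

## 3. Basic theory

Solutions are those of the $L^2$ gradient flow of $J(u)=\sum p_i^{-1}\int|u_{x_i}|^{p_i}$. We use the following known facts.

**(F1)** For $t>0$ we have $t\|u_t\|_2\le\|u_0\|_2$, $tJ(u)\le\|u_0\|_2^2$ and $\frac d{dt}J(u)=-\|u_t\|_2^2$ [7, 13]. The flow is a contraction in every $L^q$. Comparison with weak sub- and supersolutions follows by testing with the positive part of the difference. If the exponents converge and the data converge in $L^2$, the solutions converge in $C([0,t];L^2)$, because the functionals converge in the sense of Mosco [2].

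**(F2)** If $u_0\ge0$ is supported in $\{x_i\le a\}$, then $u(x,t)\le u(x^a,t)$ for $x_i\ge a$, where $x^a$ is the reflection of $x$ in $\{x_i=a\}$. The flow preserves the property of being even and nonincreasing in each $|x_i|$ [13].

The remaining facts concern the orthotropic equation.

**(F3)** Nonnegative solutions satisfy $u_t\le u/((2-p)t)$ [3].

**(F4)** Bounded solutions satisfy interior Hölder estimates. For $p>p_s$, $\|u(t)\|_\infty$ is bounded in terms of $t$ and $\|u_0\|_2$, and solutions of the isotropic $p$-Laplace equation have continuous spatial gradients [12]. Locally uniform limits of solutions are weak solutions, by the local energy estimate and monotonicity.

Let $u_0$ be as in Theorem 1.1. Comparison with the stationary solution $C|x|_*^{-\gamma}$ gives $u\le C|x|_*^{-\gamma}$. Since $\alpha>\gamma\beta$, the datum also lies below the radial solution (1.2) with a large extinction time. Hence $u$ vanishes at a finite time $T$.

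## 4. An Aleksandrov principle without rotations

The orthotropic equation has only finitely many directions of reflection. Nevertheless its level sets stay at a bounded distance from spheres.

**Theorem 4.1.** *Let $p_i=p>1$, and let $u_0\ge0$ be bounded and supported in $[-R,R]^N$. Put $R_0=7N^{1/p'}R$. Then, for all $t>0$,*

$$u(y,t)\le u(x,t)\qquad\text{whenever }|y|_*\ge|x|_*+R_0 .$$

*Proof.* (i) *Regression along arcs.* Consider the wedge $W=\{x_1>-2R,\ x_2>2R\}$. Write

$$(x_1+2R,\ x_2-2R)=\rho\,\omega(\vartheta),\qquad 0\le\vartheta\le\vartheta_0,$$

where $\omega$ runs along the unit $\ell^{p'}$ circle from $(1,0)$ to $(0,1)$ with $\det(\omega,\omega')=1$. With $x'=(x_3,\dots,x_N)$ we have $dx=\rho\,d\rho\,d\vartheta\,dx'$. We will show that $u$ is nonincreasing in $\vartheta$.

Let $\Pi$ be the projection of $L^2(0,\vartheta_0)$ onto the nonincreasing functions. Then $\Pi f$ is the derivative of the least concave majorant of $\int_0^\vartheta f$; see [21]. The map $\Pi$ preserves order and integrals, and commutes with the addition of constants. By the Crandall–Tartar lemma [10],

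$$\int(\Pi f-\Pi h-k)_+\le\int(f-h-k)_+\qquad\text{for all }k.$$

Thus $\Pi$ is a contraction in $L^p$.

For $f\in W^{1,p}$, the function $\Pi f$ equals $f$ at the interior contact points of the majorant, and is constant on each complementary interval. Hence $\Pi f\in W^{1,p}$ and

$$|(\Pi f)'|\le|f'|,\quad(\Pi f)'=0\ \text{ a.e. on }\{\Pi f\ne f\},\quad \Pi f(0)\ge f(0),\quad \Pi f(\vartheta_0)\le f(\vartheta_0).\tag{4.1}$$

(ii) *Regression lowers the energy.* Fix $t>0$, and let $v$ be obtained from $u(t)\in W^{1,p}\cap L^2$ by applying $\Pi$ on each arc. Difference quotients and the contraction property give, on almost every arc,

$$\int|v_\rho|^pd\vartheta\le\int|u_\rho|^pd\vartheta,\qquad\int|v_{x_k}|^pd\vartheta\le\int|u_{x_k}|^pd\vartheta\quad(k\ge3).$$

By Hölder's inequality, the excess $|u_{x_1}|^p+|u_{x_2}|^p-|u_\rho|^p$ is nonnegative. It vanishes where $u_\vartheta=0$. Almost everywhere, either $v_\vartheta=0$ or $\nabla v=\nabla u$. So the excess of $v$ is at most that of $u$. Adding these inequalities gives $J_W(v)\le J_W(u)$, where $J_W$ is the energy in $W$.

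(iii) *Invariance.* We adapt Brezis's criterion for invariant convex sets [7]. Put $\phi=u-v$ and $A_i=|u_{x_i}|^{p-2}u_{x_i}$.

By (4.1), $\phi_+$ has zero trace on $\{x_2=2R\}$, so it extends by zero to the half-space $\{x_1>-2R\}$. By (F2), $A_1\ge0$ near the boundary of this half-space. Test the equation with $\phi_+\min\{1,(x_1+2R)_+/\delta\}$ and let $\delta\to0$. This gives

$$\int_W(u_t\phi_++A\cdot\nabla\phi_+)\le0 .$$

Similarly, $\phi_-$ extends by zero to $\{x_2>2R\}$, where $A_2\le0$, and it satisfies the reverse inequality. By convexity and (ii),

$$\frac12\frac d{dt}\|\phi\|_{L^2(W)}^2=\int_Wu_t\phi\le\int_WA\cdot\nabla(v-u)\le J_W(v)-J_W(u)\le0 .$$

Since $u_0=0$ in $W$, we get $\phi\equiv0$. The same holds for every ordered pair of coordinates.

(iv) *Joining $x$ to $y$.* By the symmetry of the hypothesis, we may assume that all $y_i\ge0$. Put $\xi_i=|x_i|+3R$. Applying (F2) in each coordinate gives $u(x)\ge u(\xi)$.

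Let $I=\{i:y_i<\xi_i\}$. Put $c_i=-2R$ for $i\in I$ and $c_i=2R$ otherwise. The choice of $R_0$ gives $|\xi-c|_*\le|y-c|_*$.

By (iii), $u$ does not increase if we lower a coordinate in $I$ and raise one outside $I$ while keeping $|\cdot-c|_*$ fixed. Starting from $\xi$, finitely many such moves bring each coordinate in $I$ down to $y_i$, without raising any other beyond $y_j$. We then raise the remaining coordinates to $y_j$ and use (F2). ∎

## 5. Spreading and a lower barrier

In Sections 5–7, $u$ is the solution of Theorem 1.1 and $\tau=-\log(T-t)$.

**Lemma 5.1.** *There are $t_n\uparrow T$ with $(T-t_n)^{-1/(2-p)}\|u(t_n)\|_\infty\to0$.*

*Proof.* We follow the energy method of Berryman and Holland [4]. Since $\langle u_t,u\rangle=-pJ(u)$, the Cauchy–Schwarz inequality shows that $J(u)/\|u\|_2^p$ is nonincreasing. Also

$$\frac d{dt}\|u\|_2^{2-p}=-p(2-p)\frac{J(u)}{\|u\|_2^p}.$$

Put $a=1/(2-p)$ and $z=(T-t)^{-a}u$. It follows that $\|z\|_2$ and $J(z)$ are bounded for large $\tau$. By (F4) and scaling, $z$ is bounded and equicontinuous.

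The function $z$ solves $z_\tau=L_pz+az$. The functional $J(z)-\frac a2\|z\|_2^2$ is bounded below and decreases at the rate $\|z_\tau\|_2^2$. So along some sequence $\|z_\tau\|_2\to0$, and $z$ converges locally uniformly to a bounded weak solution of

$$-L_pz_\infty=az_\infty,\qquad z_\infty\in L^2,\quad J(z_\infty)<\infty .$$

Testing with $z_\infty$ gives $pJ(z_\infty)=a\|z_\infty\|_2^2$. Next, $z_\infty$ minimizes the convex functional $J(f)-a\int z_\infty f$ under compactly supported perturbations. Inner variations along $x\,\eta(x/R)$, with $\eta$ a cutoff and $R\to\infty$, give $(N-p)J(z_\infty)=\frac{aN}2\|z_\infty\|_2^2$. As $p\ne p_s$, we get $z_\infty=0$.

By Theorem 4.1 the maximum of $z$ is attained in $\{|x|_*\le R_0\}$, and the lemma follows. ∎

**Lemma 5.2.** *There is $C=C(N,p)$ with the following property. Suppose that $u(\cdot,t)\ge k>0$ on $\{|x|_*=\rho\}$ and that $\theta:=Ck^{2-p}\rho^p/t\le1$. Then*

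$$u(x,t)\ge\frac k{1+\theta}\Big(\frac{|x|_*}\rho\Big)^{-\gamma}\qquad\text{for }|x|_*\ge\rho .$$

*Proof.* Let $\xi=|x|_*/\rho\ge1$ and $\varphi=\frac k{1+\theta}\xi^{-\gamma}(1+\theta\xi^{-\nu})$. By (2.2), for $C$ large,

$$L_p\varphi\ge c\,\theta k^{p-1}\rho^{-p}\xi^{-\gamma}\ge\frac{\varphi}{(2-p)t}.$$

By (F3), $u(\cdot,t)$ satisfies the opposite inequality. Test the difference with $(\varphi-u-\delta)_+$ and let $\delta\to0$. ∎

## 6. Intersection comparison for non-radial solutions

### 6.1. Self-similar variables

For $\lambda\in\mathbb R$ put

$$w_\lambda(y,\tau)=e^{b\lambda+\alpha\tau}u(x,t),\qquad x=e^{\lambda+\beta\tau}y,\qquad r=|y|_* .$$

In these variables the distance $R_0$ becomes $d=d(\lambda,\tau)=R_0e^{-\lambda-\beta\tau}$. If $\lambda$ is allowed to depend on $\tau$, then

$$w_\tau=L_pw+(\alpha+b\lambda')w+(\beta+\lambda')\,y\cdot\nabla w.\tag{6.1}$$

Let $F_l(r)=e^{\alpha l}F(e^{\beta l}r)$. Since $\partial_l\log F_l=g(e^{\beta l}r)\asymp1$, we can define $\ell=\ell_\lambda\in[-\infty,\infty)$ by

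$$w_\lambda=F_\ell(r).$$

The self-similar solution of scale $\lambda$ that takes the value $u(x,t)$ at $(x,t)$ vanishes at time $t+e^\ell(T-t)$. By comparison, at every time,

$$\inf\ell\le0\le\sup\ell.\tag{6.2}$$

Theorem 1.1 says that $\ell_\lambda\to0$ uniformly for some $\lambda$. At a fixed point $(x,t)$,

$$\partial_\lambda\ell=\zeta(e^{\beta\ell}r).\tag{6.3}$$

From now on $x_1,x_2$ denote points, with rescaled radii $r_1,r_2$. Define

$$\mathcal D_\pm=\{(x_1,x_2):\ \pm(|x_1|_*-|x_2|_*-R_0)\ge0\},$$

$$E^\eta_\pm(\lambda,\tau)=\sup_{\mathcal D_\pm}\big(\min\{\ell(x_1),\eta\}-\max\{\ell(x_2),-\eta\}\big)_+ .$$

Within the window $|\ell|\le\eta$, $E_+^\eta$ measures the failure of $\ell$ to decrease outwards, and $E_-^\eta$ its failure to increase. By (6.3), both are uniformly Lipschitz in $\lambda$.

We record two further facts. First, $\log F$ is Lipschitz in $r$, so

$$u(x_1)\le u(x_2)\ \Longrightarrow\ \min\{\ell(x_1),1\}-\max\{\ell(x_2),-1\}\le C|r_1-r_2|.\tag{6.4}$$

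By Theorem 4.1, this gives the bound $Cd$ on the common boundary $\{r_1=r_2+d\}$ of $\mathcal D_\pm$.

Second, Lemma 5.2 applies at the levels $F_l(r)$, $|l|\le1$, with $\theta=O(e^{-\tau})$. Since $r^\gamma F$ converges,

$$\ell\ge l\text{ on }\{|y|_*=r\}\ \Longrightarrow\ \ell\ge l-o(1)\text{ on }\{|y|_*\ge r\},\tag{6.5}$$

as $r,\tau\to\infty$, uniformly in $\lambda$ and in $|l|\le1$.

### 6.2. Propagation of monotonicity

The first lemma is a version of Sturm's argument; compare [19].

**Lemma 6.1.** *There is $C_0=C_0(N,p)$ such that, for $\tau+2\le\tau'\le\tau+4$,*

$$E^1_\pm(\lambda,\tau')\le C_0\big(E_\pm^{1/4}(\lambda,\tau)+d(\lambda,\tau)\big).$$

*Proof.* Suppose that at time $\tau'$ a pair in $\mathcal D_\pm$ satisfies $\ell(x_1)>c_1>c_2>\ell(x_2)$, with $c_j\in[-1,1]$ and $c_1-c_2\ge C_0d(\lambda,\tau)$.

Continue $c_1,c_2$ backwards by the equation $c'=1-e^{-c}$, so that $F_{c_1},F_{c_2}$ are solutions. The values stay in $[-1,1]$, and their gap shrinks by at most a fixed factor. At time $\tau$ they lie in $(-\frac14,\frac14)$.

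By comparison, the space-time component of $\{w>F_{c_1}\}$ containing the first point reaches time $\tau$. So does the component of $\{w<F_{c_2}\}$ containing the second point. Choose a path in each. Project the paths to the $(r,\tau)$ plane, and shift the second by $d$.

For $C_0$ large, (6.4) shows that the two curves are disjoint. They therefore meet the top and the bottom of the strip in the same order. Their lower ends form a pair in $\mathcal D_\pm$, and hence $E_\pm^{1/4}(\lambda,\tau)\ge c_1(\tau)-c_2(\tau)$. ∎

Iterating this estimate would amplify the error. The next lemma shows that a small change of scale removes it.

**Lemma 6.2.** *There are $K,\varepsilon_0>0$, depending on $N$ and $p$, with the following property. If*

$$E_\pm^{1/4}(\lambda_0,\tau_0)+d(\lambda_0,\tau_0)\le\varepsilon\le\varepsilon_0,$$

*then $E^1_\pm(\lambda_0\pm K\varepsilon,\tau)\to0$ as $\tau\to\infty$.*

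*Proof.* We use a two-point maximum principle, in the spirit of [1].

(i) *Radial test functions.* Let $\mu(r)>0$ be smooth, equal to $r^{p'}$ near $0$ and to $r^{-\nu}$ near $\infty$. Then $\mu\asymp m$. Consider $\varphi=F_{l(r,\tau)}(r)$, where

$$|l|\le1,\qquad |l_s|+|l_{ss}|\le C\delta\mu,\qquad|\lambda'|\le C\delta,$$

and $\delta$ is small. Evaluate $P,P_s,g,m,\zeta$ at $e^{\beta l}r$. The logarithmic slope of $\varphi$ is $\tilde P=P-gl_s$, and $\tilde P_s=P_s(1+\beta l_s)^2-gl_{ss}$. By (2.2), equation (6.1) for $\varphi$, divided by $g\varphi$, reads

$$l_\tau=1-e^{-l}+\lambda'\zeta+\mathcal L_l\,l+O(\delta^2),\tag{6.6}$$

where

$$\mathcal L_lf=\frac{g}{e^lm}\,(f_{ss}+c\,f_s),\qquad c=\gamma-2P-\frac{2\beta P_s}g-\frac{(2-p)m}P+\frac{\beta e^lm}g .$$

We have $c\to N-p'$ at $r=0$ and $c\to-\gamma$ at $r=\infty$. Hence $\mathcal L_l\mu$ has finite positive limits at both ends.

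Assume that $l$ is smooth, and is a smooth function of $r^{p'}$ near the origin. Suppose that $\varphi$ lies above a solution of (6.1) in a backward neighbourhood of a sphere, and touches it on that sphere. Then (6.6) holds there with $\le$.

Indeed, otherwise $\varphi$ is a strict weak supersolution nearby. It remains one after we subtract a small radial bump, taken independent of $r$ near $0$. This contradicts comparison. Contact from below gives $\ge$ in the same way.

(ii) *The barrier.* Put

$$\Omega(r_1,r_2)=1+e^{-M\mu(r_1)}+e^{-M\mu(r_2)}+e^{-M'(\chi(r_1)-\chi(r_2))^2}\in(1,4],$$

$$\Sigma=\mathcal L_l^{(1)}\Omega+\mathcal L_l^{(2)}\Omega+(\beta+3)\Omega,$$

where $\mathcal L^{(j)}_l$ acts on $r_j$.

Choose $M$ so that $\mathcal L_le^{-M\mu}\le-2\beta-7$ outside some compact interval $I\subset(0,\infty)$, for $|l|\le1$. Let $\chi$ be smooth, constant near $0$ and near $\infty$, with $\chi'>0$ on $I$.

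On the diagonal $r_1=r_2$, the derivatives of the last term of $\Omega$ contribute $-4M'g\chi_s^2/(e^lm)$ to $\Sigma$. So $\Sigma\le-2$ on the diagonal if $M'$ is large. The function $\Sigma$ is continuous on the compact set $[0,\infty]^2\times[-1,1]$, and $\zeta$ is injective. Hence there is $K_1$ such that everywhere

$$\Sigma-K_1\big|\zeta(e^{\beta l}r_1)-\zeta(e^{\beta l}r_2)\big|\le-1 .\tag{6.7}$$

(iii) *The induction.* Put $\tau_1=\tau_0+4$ and $\delta(\tau)=C_1\varepsilon e^{-\beta(\tau-\tau_1)}$, with $C_1>C_0$ large. Let $\lambda(\tau)=\lambda_0$ for $\tau\le\tau_1$, and let $\lambda'=\pm K_1\delta$ afterwards. Then $\lambda(\tau)\to\lambda_0\pm K\varepsilon$ with $K=K_1C_1/\beta$. If $\varepsilon_0$ is small, $d\le2\delta/C_1$.

We claim that, for $\tau\ge\tau_1-2$ and $\lambda=\lambda(\tau)$,

$$E_\pm^{1/4}\le4\delta,\qquad E_\pm^1\le M_1\delta,\tag{6.8}$$

with $M_1=M_1(N,p)$. This implies the lemma.

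On $[\tau_1-2,\tau_1]$, Lemma 6.1 gives $E^1_\pm<\delta$. If the first bound in (6.8) holds up to some time, the second holds for two more units of time. This follows from Lemma 6.1 and the Lipschitz dependence on $\lambda$, and it fixes $M_1$. It remains to deduce the first bound from the second on a bounded interval starting at $\tau_1$.

Let $\pi(l)=M_2(|l|-\frac12)_+^j$. For $j\ge3$ large, and then $M_2$ large,

$$(\beta+3)\pi\le(1-e^{-l})\pi'\ \text{ on }[-\tfrac34,\tfrac34],\qquad\pi(\pm\tfrac34)\ge M_1.\tag{6.9}$$

For $k>0$, let $\ell^1$ and $\ell^2$ be the functions $\ell$ associated with the solutions $u-k$ and $u+k$. Here $\ell^1=-\infty$ where $u\le k$. We will show that

$$\Psi:=\ell^1(y_1)-\ell^2(y_2)-\delta\big(\Omega(r_1,r_2)+\pi(\ell^1(y_1))\big)<0\tag{6.10}$$

for all pairs in $\mathcal D_\pm$ with $|\ell^1(y_1)|\le\frac34$.

This suffices. By the second bound in (6.8), a pair that contributes to $E^{1/4}_\pm$ has $|\ell(x_1)|<\frac12$. There $\pi$ vanishes, and letting $k\to0$ in (6.10) gives the first bound.

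(iv) *Exclusion of contact.* Inequality (6.10) holds at $\tau_1$. Since $k>0$, it can fail only in a compact set. Let $\bar\tau$ be the first time at which $\Psi$ has a zero.

At such a zero, $|\ell^1|<\frac34$ by (6.9) and the bound on $E^1_\pm$. Also $r_1\ne r_2+d$, by (6.4) with $C_1$ large. So both constraints are inactive.

Give the two points separate times $\sigma_1,\sigma_2\in[\tau_1,\bar\tau]$, and evaluate $\delta$ and $d$ at $\sigma_1$. Maximize $\Psi-n(\sigma_1-\sigma_2)^2$. As $n\to\infty$, the maximizers accumulate at zeros of $\Psi$ at time $\bar\tau$.

Freeze either point and solve for the value of $\ell^j$ at the other. This gives a test function as in (i). The ordering holds near the whole sphere, because the sphere is connected. Write $l_1,l_2$ for the values of $\ell^1,\ell^2$ at the maximizer. Then

$$2n(\sigma_1-\sigma_2)-\beta\delta(\Omega+\pi)\le(1-\delta\pi')(1-e^{-l_1})+\lambda'\zeta(e^{\beta l_1}r_1)+\delta\mathcal L^{(1)}_{l_1}\Omega+O(\delta^2),$$

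$$2n(\sigma_1-\sigma_2)\ge1-e^{-l_2}+\lambda'\zeta(e^{\beta l_2}r_2)-\delta\mathcal L^{(2)}_{l_2}\Omega-O(\delta^2).$$

Subtract and let $n\to\infty$. In the limit $l_1-l_2=\delta(\Omega+\pi)$, so $e^{-l_2}-e^{-l_1}\le3\delta(\Omega+\pi)$. By the sign of $\lambda'$ and the monotonicity of $\zeta$, the terms with $\lambda'$ contribute

$$-K_1\delta\big|\zeta(e^{\beta l_1}r_1)-\zeta(e^{\beta l_1}r_2)\big|+O(\delta^2).$$

Now (6.7) and (6.9) give $0\le-\delta+O(\delta^2)$. The constants depend only on $N$ and $p$, so this is false for $\varepsilon_0$ small. ∎

## 7. Asymptotic behaviour in the orthotropic case

*Proof of Theorem 1.1.* Consider the closed sets

$$\Lambda_\pm=\{\lambda:\ E^1_\pm(\lambda,\tau)\to0\text{ as }\tau\to\infty\}.$$

Every pair lies in $\mathcal D_+\cup\mathcal D_-$. So if $\lambda\in\Lambda_+\cap\Lambda_-$, then (6.2) gives $\ell_\lambda\to0$ uniformly. We look for such a $\lambda$.

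(i) *$\Lambda_+$ is not empty.* Fix a positive time and let $\lambda\to\infty$. Then $d\to0$ and $w_\lambda\le Ce^{(b-\gamma)\lambda}r^{-\gamma}$. A pair in $\mathcal D_+$ with $\ell(x_1)>-\frac14$ therefore has $r_2\le r_1\to0$. By Theorem 4.1 and (6.4), $E_+^{1/4}\to0$, and Lemma 6.2 applies.

(ii) *$\Lambda_-$ is not empty.* Take the times of Lemma 5.1, and choose $\lambda_n$ so that $d=\varepsilon_0/2$. Since $\alpha=b\beta+1/(2-p)$, we have $\sup w_{\lambda_n}(\tau_n)\to0$.

A pair in $\mathcal D_-$ with $l:=\min\{\ell(x_1),\frac14\}>-\frac14$ therefore has $r_1\to\infty$. By Theorem 4.1, $w\ge F_l(r_1)$ on the sphere of radius $r_1-d\le r_2$. Thus $\ell\ge l-o(1)$ on that sphere, and (6.5) gives $\ell(x_2)\ge l-o(1)$. Hence $E_-^{1/4}\to0$, and Lemma 6.2 applies again.

(iii) *Bounds.* Let $\lambda_-\in\Lambda_-$. The maximum of $u$ is attained at a point $x_1$ with $|x_1|_*\le R_0$, and $(x_1,x_2)\in\mathcal D_-$ for every $x_2$. By (6.2), $\sup w_{\lambda_-}\le1+o(1)$.

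Let $\lambda\in\Lambda_+$, and choose $x_1$ with $\ell(x_1)\ge-o(1)$. Either $|x_1|_*\le R_0$ or $(x_1,0)\in\mathcal D_+$. In both cases $\sup w_\lambda\ge1-o(1)$.

Since $\sup w_\lambda=e^{b(\lambda-\lambda_-)}\sup w_{\lambda_-}$, we get $\lambda\ge\lambda_-$. Thus $\lambda_*=\min\Lambda_+$ exists, and $w=w_{\lambda_*}$ is bounded.

(iv) *A limit with a flat piece.* Let $\delta>0$ be small. By minimality and Lemma 6.2, $E_+^{1/4}(\lambda_*-\delta,\tau)\ge\delta/(4K)$ for all large $\tau$.

Take $\delta_n\to0$, and such times $\tau_n\to\infty$ with $E^1_+(\lambda_*,\tau_n)\le\delta_n^2$. Take pairs that nearly realize $E_+^{1/4}(\lambda_*-\delta_n,\tau_n)$, and let $l_1,l_2$ be their values of $\ell_{\lambda_*}$. By (6.3),

$$\frac{\delta_n}{5K}\le l_1-l_2+\delta_n\big(\zeta(e^{\beta l_2}r_2)-\zeta(e^{\beta l_1}r_1)\big)+O(\delta_n^2),\qquad l_1-l_2\le\delta_n^2 .$$

Along a subsequence, $l_1$ and $l_2$ tend to a common limit $l_0\in[-\frac14,\frac14]$, and $r_j\to\rho_j$ with $0\le\rho_2<\rho_1\le\infty$.

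By (F4) and Theorem 4.1, a further subsequence of $w(\cdot,\tau_n+\cdot)$ converges locally uniformly to a radial solution $w^\infty$. Its function $\ell^\infty$, truncated at $\pm1$, is nonincreasing in $r$. Since $E^1_+\to0$, we have $\ell^\infty(r,0)=l_0$ for $\rho_2<r<\rho_1$.

(v) *Rigidity.* The radial equation is also that of the isotropic $p$-Laplacian, so $w^\infty_r$ is continuous by (F4). On $\{r>0,\ |\ell^\infty|<1\}$ we have $w_r^\infty<0$, so $w^\infty$ is smooth there.

By the computation leading to (6.6), $\ell^\infty$ solves there a parabolic equation

$$\ell_\tau=H(s,\ell,\ell_s,\ell_{ss}),\qquad H(s,\ell,0,0)=1-e^{-\ell}.$$

Thus $\ell_s^\infty\le0$ solves a linear homogeneous parabolic equation. By the strong maximum principle, $\ell^\infty(\cdot,0)$ is constant on the interval where $|\ell^\infty(\cdot,0)|<1$. Hence $\ell^\infty(\cdot,0)\equiv l_0$.

So $\ell(\cdot,\tau_n)\to l_0$ locally uniformly. The convergence is uniform in $\mathbb R^N$: the upper bound at infinity follows from $E_+^1\to0$, and the lower bound from (6.5). By (6.2), $l_0=0$.

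Hence $E_-^{1/4}(\lambda_*,\tau_n)\to0$. Lemma 6.2 and the closedness of $\Lambda_-$ give $\lambda_*\in\Lambda_-$. ∎

## 8. Anisotropic upper barrier and estimates

Since $p(\gamma+1)=N+\gamma>N+2$, we can fix

$$N<\gamma_1<\gamma_2<\gamma\qquad\text{with}\qquad p(\gamma_1+1)>N+2 .$$

For $\mathbf p$ near $(p,\dots,p)$, put $e_i=(p+\gamma_2(p-p_i))/p_i$. Define $[x]>0$ and $B=B_{\mathbf p}$ by

$$\sum_i\big|x_i/[x]^{e_i}\big|^{p_i'}=1,\qquad B_{\mathbf p}(x)=[x]^{-\gamma_2}.\tag{8.1}$$

The function $B$ is smooth in the variables $z_i=|x_i|^{p_i'}$ for $z\ne0$. Its $i$-th flux is $x_i$ times a smooth function of $z$. By the choice of $e_i$, all terms of the operator have the same homogeneity:

$$L_{\mathbf p}(MB)=-[x]^{(2-p)\gamma_2-p}\,B\sum_iM^{p_i-1}h_i .$$

Here the $h_i$ are invariant under the dilations $x_i\mapsto k^{e_i}x_i$. On the simplex $\sum z_i=1$ they are jointly continuous in $z$ and $\mathbf p$. For $p_i=p$, (2.2) gives $\sum h_i=(p-1)\gamma_2^{p-1}(\gamma-\gamma_2)>0$. So, for $M$ in a compact subset of $(0,\infty)$ and $\mathbf p$ close enough,

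$$L_{\mathbf p}(MB)\le-c\,[x]^{(2-p)\gamma_2-p}B,\qquad c>0.\tag{8.2}$$

The exponent of $[x]$ here is positive.

The difference $\phi=u-\tilde u$ of two solutions satisfies $\phi_t=\sum(a_i\phi_{x_i})_{x_i}$, where

$$a_i=(p_i-1)\int_0^1|\tilde u_{x_i}+\xi\phi_{x_i}|^{p_i-2}d\xi\asymp(|u_{x_i}|+|\tilde u_{x_i}|)^{p_i-2}.$$

We put $I(\psi)=\sum\int a_i\psi_{x_i}^2$, with the convention $\infty\cdot0=0$.

**Lemma 8.1.** *Fix $M$, and let $\mathbf p$ be close to $(p,\dots,p)$. Consider solutions with $0\le u_0\le MB$ and $\|u_0\|_2\le M$. The following holds uniformly in $\mathbf p$, in the data, and for $t$ in compact subsets of $(0,\infty)$.*

*(a) We have $u\le MB$, and $u,\nabla u,u_t$ are bounded. For $R\ge1$,*

$$\int_{R<|x|<2R}|u_{x_i}|^{p_i}dx\le CR^{N-p_i(\gamma_1+1)}.\tag{8.3}$$

*(b) For any two such solutions, the set $\{\psi\in L^2:I(\psi)\le1\}$ lies in a fixed compact subset of $L^2$.*

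*Proof.* The bound $u\le MB$ follows from (8.2), after approximating $u_0$ by bounded data.

Test the equation with $u\eta^2$, where $\eta$ is a cutoff adapted to the shell. Since $\gamma_2>\gamma_1>b$, this gives (8.3) integrated in time. Since $\gamma_1>N$, the norm $\||x|\nabla u\|_1$ is then integrable in time.

Choose two well separated small times $t'<t''$ at which this norm is bounded. Apply the $L^1$ contraction to $u$ and to the solution $u(k^{1/p_i}x_i,t'+k(t-t'))$, and let $k\downarrow1$. This yields

$$(t''-t')\|u_t(t'')\|_1\le C\||x|\nabla u(t')\|_1+C\||x|\nabla u(t'')\|_1 .$$

So $\|u_t\|_1$ is bounded at all later times. Now test with $u\eta^2$ at a fixed time. The additional term is at most $\|u_t\|_1\sup(u\eta^2)$. Because $N-p(\gamma_1+1)>-\gamma_1$, we obtain (8.3).

Fix $q\in(p_s,p)$, so that $q^*=Nq/(N-q)>2$. Since $(2-p)(\gamma_1+1)>2$, we can choose $\mu>0$ with

$$2<2\mu+N(2-q)/q<(2-p)(\gamma_1+1).$$

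By (8.3), the functions $(1+|x|)^{2\mu}/a_i$ are bounded in $L^{q/(2-q)}$. The inequalities of Sobolev, Hardy and Hölder give

$$\|(1+|x|)^\mu\psi\|_{q^*}^2\le C\|(1+|x|)^\mu\nabla\psi\|_q^2\le CI(\psi).\tag{8.4}$$

Since $\mu>N(1/2-1/q^*)$, this controls the $L^2$ tails of $\psi$. Rellich's theorem then proves (b).

Finally, (8.4) gives $\frac d{dt}\int|\phi|^k\le-c\||\phi|^{k/2}\|_{q^*}^2$ for $k\ge2$. The Nash–Moser iteration yields $\|\phi(t)\|_\infty\le C\|\phi(t/2)\|_1$. Taking for $\tilde u$ the zero solution, a space translate of $u$, or a time translate of $u$ completes (a). ∎

**Lemma 8.2.** *Let $\mathbf p_n\to(p,\dots,p)$, and let $u_n$ be solutions as in Lemma 8.1. Suppose that $u_n(0)\to u_0$ in $L^2$, with $u_0\le C(1+|x|)^{-\gamma}$. Let $u$ be the orthotropic solution with datum $u_0$. Then, locally uniformly in $t>0$,*

$$\|u_n-u\|_2+\|(1+|x|)\nabla(u_n-u)\|_2+\|(u_n-u)/B_{\mathbf p_n}\|_\infty\to0 .$$

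*Proof.* The first term tends to zero by (F1). By Lemma 8.1, the convergence is then uniform in $x$.

Test the equation with $(u_n-u)\eta$ at a fixed time, where $\eta$ is a cutoff. Strict monotonicity shows that the gradients converge locally in measure. The second term then tends to zero by the gradient bound, (8.3), and $p(\gamma_1+1)>N+2$.

For the third term, fix $\theta,t_0>0$. Let $M(t)$ decrease linearly from $M$ to $\theta$ on $[t_0/2,t_0]$, and be constant afterwards. By (8.2), $M(t)B$ is a supersolution on $\{[x]\ge R\}$ for $R$ and $n$ large.

Since $u\le C|x|_*^{-\gamma}$, we may also assume that $u\le\theta B/2$ there. Then $u_n\le\theta B$ on $\{[x]=R\}$ for large $n$. Comparison gives $u_n\le\theta B$ on $\{[x]\ge R\}$ for $t\ge t_0$. On $\{[x]\le R\}$ we use the uniform convergence. ∎

## 9. Existence and stability of the anisotropic self-similar solution

### 9.1. The linearized operator

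Put $a=(p-1)|F'|^{p-2}$, $\omega=y/r$, and

$$a_i^F=(p-1)|F_{y_i}|^{p-2}=a|\omega_i|^{2-p'}.$$

Define $\rho(r)$ by $a\rho'=\beta r\rho$ and $\rho(0)=1$. Since $a\asymp r^{2+\nu}$ at infinity, $\rho\asymp1$.

The linearization of (6.1) at $F$, with $\lambda'=0$, is symmetric in $L^2(\rho)$. It is associated with the form

$$Q(f,h)=\int\rho\Big(\sum_ia_i^Ff_{y_i}h_{y_i}-\alpha fh\Big)$$

on $\mathcal H=\{f\in L^2:\sum\int a_i^Ff_{y_i}^2<\infty\}$. By Lemma 8.1(b), $\mathcal H$ embeds compactly in $L^2$.

Time translation and scaling give the eigenfunctions $G=gF$ and $Z=\zeta G$ of $Q$, with eigenvalues $-1$ and $0$. Let $f^\perp$ be the component of $f$ orthogonal to $G$ and $Z$ in $L^2(\rho)$.

**Lemma 9.1.** *There is $c_0>0$ such that $Q(f^\perp,f^\perp)\ge c_0\|f^\perp\|_{L^2(\rho)}^2$ for all $f\in\mathcal H$.*

*Proof.* Radial functions and functions with zero spherical means are orthogonal for both forms, so we treat them separately. Means are taken with respect to the measure $d\omega$ defined by $dy=r^{N-1}dr\,d\omega$.

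Among radial functions, $G>0$ is the first eigenfunction. Any second eigenfunction $f$ changes sign exactly once, say at $r_0$. Since $\zeta$ is strictly monotone,

$$\int\rho fZ=\int\rho fG\,(\zeta-\zeta(r_0))\ne0 .$$

Hence the second radial eigenvalue is $0$ and is simple, and the third is positive.

For the other functions, write

$$\sum_i|\omega_i|^{2-p'}f_{y_i}^2=f_r^2+r^{-2}|\nabla_\omega f|^2,$$

where the last term involves only tangential derivatives. For the probability measure proportional to $e^{-r^{p'}/p'}dy$, the Brascamp–Lieb inequality [6] reads

$$\operatorname{Var}h\le(p-1)\,\mathbb E\sum_i|y_i|^{2-p'}h_{y_i}^2 .$$

Take $h=r^{p'-1}Y(\omega)$ with $\int Y\,d\omega=0$, and use $\mathbb E\,r^{2p'-2}=(N+p'-2)\,\mathbb E\,r^{p'-2}$. This gives

$$(N-1)\int Y^2d\omega\le(p-1)\int|\nabla_\omega Y|^2d\omega .$$

So, if $f$ has zero spherical means,

$$Q(f,f)\ge\int\rho\Big(af_r^2+\frac{(N-1)|F'|^{p-2}}{r^2}f^2-\alpha f^2\Big)\ge\beta\int\rho f^2 .$$

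For the last inequality, differentiate (2.3). This shows that $-F'>0$ solves the Euler equation of the middle form with eigenvalue $\beta$. Jacobi's identity gives the inequality for functions supported away from $0$ and $\infty$. The term with $r^{-2}$ allows us to remove the cutoffs. ∎

### 9.2. Contraction of differences

For nearby solutions we have no upper bound on the coefficients $a_i$, so we cannot pass to the limit in the equation for $\phi$ with fixed test functions. However, $a_iu_{x_i}^2\le C|u_{x_i}|^{p_i}$ is bounded. Functions of the solution itself are therefore good test functions.

For a datum $f$ with solution $u$, write $\Phi_\tau f=\mathcal S_{\alpha\tau,\tau}u(1-e^{-\tau})$.

**Lemma 9.2.** *Let $\mathbf p_n\to(p,\dots,p)$. Let $f_n\ne\tilde f_n$ tend to $F$ in $L^2$, with $0\le f_n,\tilde f_n\le MB_{\mathbf p_n}$. Then, for every $\Theta>1$,*

$$\limsup_{n\to\infty}\frac{\|(\Phi_\Theta f_n-\Phi_\Theta\tilde f_n)^\perp\|_2}{\|f_n-\tilde f_n\|_2}\le C(N,p)\,e^{-c_0\Theta}.$$

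*Proof.* Put $w_n=\Phi_\tau f_n$ and $\phi_n=(w_n-\Phi_\tau\tilde f_n)/\|f_n-\tilde f_n\|_2$. Then

$$\partial_\tau\phi_n=\sum_i\partial_i(a_i^n\partial_i\phi_n)+\sum_i\beta_i^ny_i\partial_i\phi_n+\alpha\phi_n,\qquad\beta_i^n\to\beta .$$

Let $I_n$ be the form with coefficients $a_i^n$. The $L^2$ energy identity gives $\|\phi_n(\tau)\|_2\le e^{\alpha\tau}$ and $\int_0^\Theta I_n(\phi_n)\,d\tau\le C(\Theta)$.

The functions $\rho,G,Z$ are $C^1$ functions of $F\in(0,1]$. Also $\sqrt a\,\rho'\to0$ at infinity. Given $\delta>0$, we can therefore choose $W_0,W_1,W_2\in C^1(\mathbb R)$, constant near $0$ and with $W_0>0$, such that the functions $\psi_j=W_j(F)/\rho$ have the following properties.

- We have $|\psi_0-1|+\sqrt a\,|\psi_0'|\le\delta$.
- The functions $\psi_1,\psi_2$ have compact support. They are $\delta$-close in $\mathcal H$ to $G,Z$, normalized in $L^2(\rho)$.

Define

$$\mathcal E_n=\int W_0(w_n)\phi_n^2-\sum_{j=1}^2\Big(\int W_j(w_n)\phi_n\Big)^2 .$$

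We claim that, for large $n$ and almost every $\tau\in[1,\Theta]$,

$$\mathcal E_n'+2c_0\mathcal E_n\le C\delta\big(\|\phi_n\|_2^2+I_n(\phi_n)\big).\tag{9.1}$$

Write $V_j=W_j(w_n)$ and drop the index $n$. The equation gives

$$\frac12\frac d{d\tau}\int V_0\phi^2=-\sum_i\int a_i\,\partial_i\phi\,\partial_i(V_0\phi)+\int\phi^2\Big(\alpha V_0+\frac12\partial_\tau V_0-\frac12\sum_i\beta_i\partial_i(y_iV_0)\Big),$$

$$\frac d{d\tau}\int V_j\phi=-\sum_i\int a_i\,\partial_i\phi\,\partial_iV_j+\int\phi\Big(\alpha V_j+\partial_\tau V_j-\sum_i\beta_i\partial_i(y_iV_j)\Big).$$

So (9.1) is a homogeneous quadratic inequality for $\phi_n$ at a fixed time. Suppose that it fails at times $\tau_n$, and normalize so that $\|\phi_n\|_2^2+I_n(\phi_n)=1$. Along a subsequence, Lemmas 8.1 and 8.2 give the following at those times.

- The functions $\phi_n$ converge in $L^2$ to some $\phi\in\mathcal H$.
- The functions $(a_i^n)^{-1/2}$ and $\sqrt{a_i^n}\,\partial_iw_n$ are bounded. They converge almost everywhere to the corresponding expressions for $F$.
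- Consequently $\sqrt{a_i^n}\,\partial_i\phi_n\rightharpoonup\sqrt{a_i^F}\,\partial_i\phi$ in $L^2$.
- By the equation, $\partial_\tau w_n\to0$ weakly-$*$ in $L^\infty_{\rm loc}$.

The derivatives of the $V_j$ are supported in a fixed ball. Hence the right side of the second identity tends to $-Q(\phi,\psi_j)$. By lower semicontinuity, the upper limit of the right side of the first is at most $-Q(\phi,\psi_0\phi)$. Therefore

$$\limsup(\mathcal E_n'+2c_0\mathcal E_n)\le-2Q(\phi^\perp,\phi^\perp)+2c_0\|\phi^\perp\|^2_{L^2(\rho)}+C'\delta\le C'\delta,$$

by Lemma 9.1. This is a contradiction if $C>C'$, and (9.1) is proved.

Integrating (9.1) gives $\mathcal E_n(\Theta)\le Ce^{-2c_0\Theta}+C(\Theta)\delta$. For large $n$, $\mathcal E_n(\Theta)$ differs from $\|\phi_n^\perp(\Theta)\|^2_{L^2(\rho)}$ by at most $C(\Theta)\delta$. Let $n\to\infty$ and then $\delta\to0$. ∎

### 9.3. Proof of Theorem 1.2

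We use a renormalization map, in the spirit of [8].

(i) *Normalization.* For $p_i=p$, the tangent plane at $F$ to the orbit of the group (2.1) is spanned by $G$ and $Z$. The integrals of $\mathcal S_{\kappa,\sigma}f$ against $\rho G$ and $\rho Z$ are $C^1$ in $(\kappa,\sigma,f)\in\mathbb R^2\times L^2$, and depend continuously on $\mathbf p$.

By the implicit function theorem, for $f$ near $F$ and $\mathbf p$ near $(p,\dots,p)$, there is a unique small pair $(\kappa,\sigma)$ such that $\mathcal S_{\kappa,\sigma}f-F$ is orthogonal to $G$ and $Z$. This pair is Lipschitz in $f$. Put

$$\mathcal Nf=\mathcal S_{\kappa,\sigma}f,\qquad\mathcal M=\mathcal N\circ\Phi_\Theta,\qquad t_1=1-e^{-\Theta}.$$

(ii) *The fixed point.* Take sequences as in Lemma 9.2. By Lemma 8.2, $y_i\partial_i\Phi_\Theta\tilde f_n\to y_i\partial_iF$ in $L^2$. So the difference of the two normalizing pairs contributes to $\mathcal Mf_n-\mathcal M\tilde f_n$ an element of $\operatorname{span}(G,Z)$, up to $o(\|f_n-\tilde f_n\|_2)$.

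Since $\mathcal Mf_n-\mathcal M\tilde f_n$ is orthogonal to this plane, Lemma 9.2 gives

$$\limsup_{n\to\infty}\frac{\|\mathcal Mf_n-\mathcal M\tilde f_n\|_2}{\|f_n-\tilde f_n\|_2}\le Ce^{-c_0\Theta}.$$

Fix $\Theta$ so that the right side is less than $\frac12$. Fix $A$ so that $F\le\frac A4B_{\mathbf p}$ for all $\mathbf p$ near $(p,\dots,p)$. Lemma 8.2 also gives $\mathcal Mf_n\le2F+o(1)B_{\mathbf p_n}$.

Arguing by contradiction, we find $\varepsilon_1$ and $\mathcal V$ such that $\mathcal M$ is $\frac12$-Lipschitz on $\mathcal K$ and satisfies $\mathcal Mf\le AB_{\mathbf p}$ there. Moreover $\mathcal MF\to F$ as $\mathbf p\to(p,\dots,p)$. After shrinking $\mathcal V$, the map $\mathcal M$ sends the closed set $\mathcal K$ into itself.

Let $f_*$ be its fixed point. Then $\|f_*-F\|_2\le2\|\mathcal MF-F\|_2\to0$. The function $f_*$ is Lipschitz and integrable by Lemma 8.1. It has the stated symmetry and monotonicity by (F2), being the limit of $\mathcal M^jF$.

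(iii) *Self-similarity.* The solution $u_*$ with datum $f_*$ satisfies $\mathcal S_{\kappa_*,\sigma_*}u_*(t_1)=f_*$, with $(\kappa_*,\sigma_*)$ close to $(\alpha\Theta,\Theta)$. Hence it vanishes at $T_*=t_1/(1-e^{-\sigma_*})$, which is close to $1$. Put $\alpha_{\mathbf p}=\kappa_*/\sigma_*$. The curve

$$\Gamma(\tau)=\mathcal N\mathcal S_{\alpha_{\mathbf p}\tau,\tau}\,u_*\big(T_*(1-e^{-\tau})\big)$$

is $\sigma_*$-periodic. If $\mathcal V$ is small, it lies in $\mathcal K$, by Lemma 8.2 applied for $\tau\in[\sigma_*,2\sigma_*]$.

By scaling, $\mathcal M\Gamma(\tau)=\Gamma(\tau+h(\tau))$ with $h$ continuous and periodic. Thus $\mathcal M$ maps the curve onto itself. Since $\mathcal M$ halves distances, the curve is a point.

So $u_*(t)=\mathcal S^{-1}_{\kappa,\sigma}f_*$ for each $t<T_*$. Comparing extinction times gives $e^{-\sigma}=1-t/T_*$. By the semigroup property, $\kappa$ is a continuous additive function of $\sigma$, so $\kappa=\alpha_{\mathbf p}\sigma$. This is the form (1.2), with $F_{\mathbf p}$ a rescaling of $f_*$. Part (i) of the theorem is proved.

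(iv) *Stability.* For $u_0\in\mathcal K$, write $\mathcal M^ju_0=\mathcal S_{\kappa_j,\sigma_j}u(s_j)$, where $s_0=0$ and $s_{j+1}=s_j+e^{-\sigma_j}t_1$. Then

$$\|\mathcal M^ju_0-f_*\|_2=O(2^{-j}),\qquad(\kappa_{j+1}-\kappa_j,\ \sigma_{j+1}-\sigma_j)=(\kappa_*,\sigma_*)+O(2^{-j}).$$

Hence $u$ vanishes at $T=\lim s_j$, and $T-s_j=e^{-\sigma_j}T_*(1+O(2^{-j}))$. Moreover $\kappa_j-\alpha_{\mathbf p}\sigma_j$ converges at the rate $2^{-j}$.

Since $(1+|y|)\nabla f_*\in L^2$, the function $\mathcal S_{\kappa,\sigma}f_*$ is locally Lipschitz in $(\kappa,\sigma)$ with values in $L^2$. This gives (1.3) in $L^2$ at the times $s_j$. The $L^2$ contraction extends it to the intermediate times. Interpolation with the gradient bound and the tail bound gives it in $L^\infty$ and $L^1$. This proves part (ii).

(v) *General data.* Let $u_0$ be as in Theorem 1.1. By that theorem, at some time before extinction a rescaling of the orthotropic solution lies below $2F$ and within $\varepsilon_1/2$ of $F$ in $L^2$. By Lemma 8.2, the corresponding rescaling of the anisotropic solution belongs to $\mathcal K$ when $\mathbf p$ is close enough to $(p,\dots,p)$. Part (iii) now follows from part (ii). ∎

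## 10. Comments and open problems

- Theorem 1.1 is global in the data, but Theorem 1.2 is perturbative in the exponents. We have not proved existence for strong anisotropy. Nor have we shown that the neighbourhood in part (iii) can be chosen independently of $u_0$.
- Taking $p_i=p$ in Theorem 1.2(iii) adds to Theorem 1.1 a power rate of convergence in $L^1\cap L^\infty$.
- Theorem 4.1 holds for all $p>1$. For $p>2$ it confines the free boundary, at all times, to an $\ell^{p'}$ annulus of fixed width.
- The condition $p>p_s$ makes solutions spread, so that the distance $R_0$ becomes negligible in self-similar variables. The range $p\le p_s$ is not covered here.

## References

1. B. Andrews, J. Clutterbuck, *Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue*, Anal. PDE 6 (2013).
2. H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.
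3. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
4. J. G. Berryman, C. J. Holland, *Stability of the separable solution for fast diffusion*, Arch. Rational Mech. Anal. 74 (1980).
5. M.-F. Bidaut-Véron, *Self-similar solutions of the p-Laplace heat equation: the fast diffusion case*, Pacific J. Math. 227 (2006).
6. H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).
7. H. Brezis, *Opérateurs maximaux monotones*, North-Holland, 1973.
8. J. Bricmont, A. Kupiainen, G. Lin, *Renormalization group and asymptotics of solutions of nonlinear parabolic equations*, Comm. Pure Appl. Math. 47 (1994).
9. S. Ciani, S. Mosconi, V. Vespri, *Parabolic Harnack estimates for anisotropic slow diffusion*, arXiv:2012.09685.
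10. M. G. Crandall, L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980).
11. M. del Pino, M. Sáez, *On the extinction profile for solutions of $u_t=\Delta u^{(N-2)/(N+2)}$*, Indiana Univ. Math. J. 50 (2001).
12. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
13. F. Feo, J. L. Vázquez, B. Volzone, *Anisotropic p-Laplacian evolution of fast diffusion type*, arXiv:2105.03981.
14. F. Feo, J. L. Vázquez, B. Volzone, *Anisotropic fast diffusion equations*, arXiv:2007.00122.
15. V. A. Galaktionov, L. A. Peletier, *Asymptotic behaviour near finite-time extinction for the fast diffusion equation*, Arch. Rational Mech. Anal. 139 (1997), 83–98.
16. K. M. Hui, *A matching construction of self-similar profiles for the fast diffusion equation*, arXiv:2505.24131.
17. R. G. Iagar, A. Sánchez, J. L. Vázquez, *Radial equivalence for the two basic nonlinear degenerate diffusion equations*, J. Math. Pures Appl. 89 (2008).
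18. J. R. King, *Self-similar behaviour for the equation of fast nonlinear diffusion*, Phil. Trans. Roy. Soc. London A 343 (1993).
19. H. Matano, *Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation*, J. Fac. Sci. Univ. Tokyo 29 (1982).
20. M. A. Peletier, H. Zhang, *Self-similar solutions of a fast diffusion equation that do not conserve mass*, Differential Integral Equations 8 (1995).
21. T. Robertson, F. T. Wright, R. L. Dykstra, *Order Restricted Statistical Inference*, Wiley, 1988.
22. J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford Univ. Press, 2006.
23. *Self-similar solutions and asymptotic behaviour for anisotropic diffusion in the mixed regime*, arXiv:2612.17226.

**2020 Mathematics Subject Classification.** 35K92, 35K67, 35C06, 35B40.

**Keywords:** anisotropic $p$-Laplacian, very fast diffusion, finite time extinction, anomalous exponent, Aleksandrov principle.
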